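\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,physics,dsfont,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{appth}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\id}{\mathds{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Quantum one-time tables of minimal entropy\\ for unconditionally secure qubit-commitment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Unconditionally secure commitment becomes possible when two distrustful parties consume a correlation distributed in advance, called a one-time table. Lie, Kwon, Kim and Jeong measured the cost of a table by its entropy. They constructed a quantum table that commits to a $d$-dimensional state with failure probability about $1/d$ for $4\log d$ bits, and conjectured that $3\log d$ bits suffice. In this paper, we determine the optimal cost. We construct a table of entropy $\log r$ that gives a non-interactive, perfectly hiding and universally composable qubit-commitment with error $(d^2-1)/(r^2-1)$. We prove a matching lower bound for every table and every interactive protocol. The minimal cost at error $\eps$ is $\log d+\frac12\log(1/\eps)+o(1)$ when $d\to\infty$ and $\eps\log d\to0$. At $\eps=1/d$ this is $\frac32\log d$, half of the conjectured value. We also show that the best classical table costs $4\log d+O(1)$ at the same error, even when quantum communication is allowed.
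\end{abstract}

\section{Introduction}

A commitment lets Alice fix a secret now and disclose it to Bob later. Bob should learn nothing in the meantime, and Alice should be unable to disclose anything else. Quantum communication alone cannot provide both guarantees against unbounded adversaries \cite{Mayers,LoChau}. Commodity-based cryptography \cite{Beaver} avoids this obstruction with a trusted initializer, Ted, who distributes a \textit{one-time table} (OTT) and then leaves. Rivest gave a commitment scheme of this kind \cite{Rivest}, and bounds for classical schemes followed \cite{Blundo,Nascimento}.

Lie, Kwon, Kim and Jeong \cite{LKKJ} introduced the \textit{quantum one-time table} (QOTT) for \textit{qubit-commitment}, i.e.\ commitment to an unknown $d$-dimensional state. They called the entropy of a table its \textit{shared randomness cost} (SRC). Their scheme has an SRC of at least $2\log d+2\log(1/\eps)$ at failure probability $\eps$, and reaches $4\log d$ at $\eps\approx1/d$. (Logarithms are binary.) They conjectured that $3\log d$ is attainable. They also showed that Rivest's table is optimal under two structural conditions, and left open whether these conditions cover all classical tables.

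To our knowledge, neither question has been settled. Later papers studied the randomness cost of quantum masking \cite{LieJeong,LieChoiJeong}, commitments to quantum states \cite{Gunn}, and commitments from a quantum setup \cite{MNY,Qian}, without optimizing the SRC. Two results come closest. Winkler, Tomamichel, Hengl and Renner \cite{WTHR} showed that a resource which can be simulated with an additional $r$-dimensional memory supports commitment to at most $2\log r+O(1)$ bits. Chou \cite{Chou} recently determined the commitment capacities of a class of quantum channels; for the erasure channel with unlimited entanglement, the rate is two bits per erased qubit. These results point to the coefficient of $\log d$ in the optimal SRC. However, the first has no term that grows as the error decreases, and the second concerns asymptotic rates. Neither determines the cost of a given security level.

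In this paper, we show that the optimal SRC is
\begin{equation}\label{eq:main}
\log d+\tfrac12\log(1/\eps),
\end{equation}
up to the corrections given in Corollary~\ref{cor}. Compared with Ref.~\cite{LKKJ}, the cost of the message is halved and the cost of security is divided by four. The scheme is explicit and single-shot. The lower bound allows any table, any number of rounds, and errors in correctness and hiding. We also bound the cost of classical tables without structural conditions. This shows that Rivest's table is nearly optimal among all classical tables, and that the new QOTT is cheaper than all of them.

\section{Commitment from a One-Time Table}

A \textit{table} is a finite-dimensional state $\tau_{T_AT_B}$, whose shares Ted gives to Alice and Bob in the \textbf{SETUP} phase. Neither party has access to its purifying system $K$. The SRC is the von Neumann entropy $S(\tau)$. A \textit{scheme} consists of a table and two protocols, \textbf{COMMIT} and \textbf{REVEAL}. Each protocol has finitely many rounds over a private noiseless quantum channel. Rejections are postponed to the end, when Bob outputs either a secret or the symbol $\perp$.

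We treat two kinds of secrets together. For \textit{string commitment} the secret is an element of $\mathbb Z_N$, with $N\ge2$. For qubit-commitment it is a $d$-dimensional system, possibly entangled with other systems, and we put
\[
N:=d^2 .
\]

We use the standard notion of universally composable security \cite{Unruh}. The \textit{ideal commitment} receives the secret from Alice and notifies Bob. Later, on Alice's instruction, it gives Bob the secret or $\perp$. An unbounded \textit{environment} takes over the corrupted party, including that party's share of the table. It supplies the honest inputs, reads the honest outputs, and may stop at any time to guess whether it is in the real or the ideal world. In the ideal world, a \textit{simulator} connected to the ideal commitment produces the corrupted party's share and incoming messages. If Alice is corrupted, the simulator must submit a secret by the end of \textbf{COMMIT}. If Bob is corrupted, it receives the secret only at the start of \textbf{REVEAL}.

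\begin{definition}\label{def}
A scheme is $(\eta,\delta,\eps)$-secure if there are simulators such that, for every environment, the probabilities of a given guess in the two worlds differ by at most $\eta$ when nobody is corrupted, by at most $\delta$ when Bob is corrupted, and by at most $\eps$ when Alice is corrupted.
\end{definition}

Thus $\eta$, $\delta$ and $\eps$ are the errors of correctness, hiding and binding. Before constructing a scheme, we show how much randomness any scheme needs. Let $h$ be the binary entropy and $g(x):=(1+x)\,h\big(x/(1+x)\big)$. All theorems are proved in the Appendix.

\begin{theorem}\label{thm:lower}
Let $\eps>0$ and $\gamma:=6\eps+2\eta\le\frac12$, and define
\begin{align}
\kappa&:=\sqrt{\eps+\frac{\eps+\eta}{N-1}}+\sqrt\eta+2\sqrt\delta,\nonumber\\
L&:=(1-\gamma-\delta)\log(N-1)+2\log\frac1\kappa-h(\gamma)-g(\delta).\label{eq:L}
\end{align}
The table of every $(\eta,\delta,\eps)$-secure scheme satisfies $S(\tau)\ge L/2$.
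\end{theorem}

For example, if all three errors are at most $\eps\le1/16$, then $\kappa^2\le(3+\sqrt3)^2\eps$ and
\begin{equation}\label{eq:simple}
S(\tau)\ge\tfrac12(1-9\eps)\log(N-1)+\tfrac12\log(1/\eps)-3 .
\end{equation}

The reason is that $K$ can have at most $2S(\tau)$ bits of mutual information with other systems, and it has two tasks. First, the secret is hidden from Bob's system $B$ but is determined by $BK$, which takes about $\log N$ bits. Second, $K$ must remain correlated with $B$ when Alice commits to a superposition of secrets, because she can otherwise open a secret outside that superposition. This takes about $\log(1/\eps)$ bits. The first estimate is close to the converse arguments of Refs.~\cite{WTHR,Chou}. The second uses a superposition attack in the tradition of Refs.~\cite{Mayers,LoChau,Jain,WTHR}. The new point is that the two quantities are the two terms of one chain rule, so the costs add.

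\section{Optimal Quantum One-Time Tables for Qubit-Commitment}

The SRC of the table in Ref.~\cite{LKKJ} comes from classical indices: Ted samples a key for Alice and verification data for Bob. We keep both in superposition, where they contribute no entropy. The only discarded system is half of a maximally entangled pair that records a hash of the key.

Fix an integer $r$ with $r^2\ge N$. Let $\{W_u\}_{u\in G}$ be generalized Pauli operators on $\mathbb C^r$, indexed by an abelian group $G$ of order $r^2$, so that
\[
W_0=\id,\qquad W_u^\dag W_v\propto W_{v-u},\qquad \Tr W_u=0\quad(u\ne0).
\]
The Bell states $\ket{\Phi_u}:=r^{-1/2}\sum_{j}W_u\ket j\otimes\ket j$ form an orthonormal basis. We denote the projector onto a vector by the same symbol without the ket.

Let $\mathcal C$ be a set of $N$ keys. Let $\mathcal F$ be a family of injective maps $f:\mathcal C\to G$ such that, for uniformly random $f\in\mathcal F$,
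\begin{equation}\label{eq:family}
f(c')-f(c)\ \text{ is uniform on }G\setminus\{0\}\ \text{ whenever }c'\ne c.
\end{equation}
There are two convenient choices.
\begin{itemize}
\item[(i)] For any $r$, take $G=\mathbb Z_r^2$, the shift and phase operators $W_{(a,b)}=X^aZ^b$, and the family of all injections.
\item[(ii)] For $r=2^n$, take the $n$-qubit Pauli operators and identify $G=\mathbb Z_2^{2n}$ with the field $\mathbb F_{r^2}$. Regard $\mathcal C$ as a subset of this field, and take the maps $f_y(c)=yc$ with $y\ne0$.
\end{itemize}
Define
\[
\ket\Theta_{AB_1}:=\frac1{\sqrt{|\mathcal F|}}\sum_{f\in\mathcal F}\ket f_A\ket f_{B_1},\qquad
U_c:=\sum_{f\in\mathcal F}\dyad f_{B_1}\otimes\big(W_{f(c)}\big)_{B_2}.
\]
For qubit-commitment, the keys label the $d^2$ Pauli operators $P_c$ on the message system $M$, which form the quantum one-time pad \cite{AMTW}. The scheme is as follows.

\medskip
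\textbf{SETUP:} Ted prepares
\begin{equation}\label{eq:table}
\ket\tau=\frac1{\sqrt N}\sum_{c\in\mathcal C}\ket c_E\,U_c\ket\Theta_{AB_1}\ket{\Phi_0}_{B_2K}
=\frac1{\sqrt{N|\mathcal F|}}\sum_{c,f}\ket c_E\ket f_A\ket f_{B_1}\ket{\Phi_{f(c)}}_{B_2K}.
\end{equation}
He gives $EA$ to Alice and $B_1B_2$ to Bob, and discards $K$.

\textbf{COMMIT:} Alice measures $E$ and obtains a key $c$. She applies $P_c$ to $M$ and sends $M$ to Bob.

\textbf{REVEAL:} Alice sends $c$ and the system $A$. Bob applies $U_c^\dag$ and measures $\{\Theta,\id-\Theta\}$ on $AB_1$. On the first outcome he applies $P_c^\dag$ to $M$ and outputs $M$. Otherwise he outputs $\perp$.

\medskip
For string commitment, we take $\mathcal C=\mathbb Z_N$. Alice commits to $m$ by sending $m+c$, and Bob decrypts by subtracting $c$.

\begin{theorem}\label{thm:scheme}
For all $N\ge2$ and $r^2\ge N$, the table \eqref{eq:table} has SRC $\log r$, and both versions of the scheme are $(0,0,\eps_r)$-secure with
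\[
\eps_r=\frac{N-1}{r^2-1}.
\]
\end{theorem}

If Alice announces the right key, Bob's operation erases the record of $f$ from $B_2K$ and restores $\ket\Theta$. If she holds the key $c'$ and announces $c\neq c'$, the nonzero label $f(c')-f(c)$ remains in $B_2K$. Each value of this label is compatible with only a fraction $1/(r^2-1)$ of the maps $f$, which limits the overlap with $\ket\Theta$. A superposition of the $N-1$ wrong keys enlarges this fraction by a factor of $N-1$. The use of controlled Pauli operators on an $r$-dimensional maximally mixed system to dephase $r^2$ alternatives is due to Boes, Wilming, Gallego and Eisert \cite{Boes}. Verification by uncomputing and projecting is standard in quantum commitments \cite{Yan,Gunn}.

Taking $r=\lceil\sqrt{N/\eps}\,\rceil$ in Theorem~\ref{thm:scheme} gives $\eps_r\le N/r^2\le\eps$. Taking $\eta=\delta=0$ in Theorem~\ref{thm:lower} gives $\kappa^2=\eps N/(N-1)$. Together they determine the optimal cost.

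\begin{corollary}\label{cor}
For $0<\eps\le1/12$, the infimum $S^*$ of the SRC over all $(0,0,\eps)$-secure schemes satisfies
\[
\frac12\log\frac N\eps-\log\frac N{N-1}-3\eps\log N-\frac12h(6\eps)\ \le\ S^*\ \le\ \log\Big\lceil\sqrt{N/\eps}\,\Big\rceil .
\]
In particular, for qubit-commitment with $d\to\infty$ and $\eps\log d\to0$,
\[
S^*=\log d+\tfrac12\log(1/\eps)+o(1).
\]
\end{corollary}

By Eq.~\eqref{eq:simple}, also allowing correctness and hiding errors of size $\eps$ saves at most $3+o(1)$ bits in this limit.

\section{Discussion}

\subsection{Security}

The discarded system serves both simulators. The holder of $AK$ can change the key at will, which allows the simulation of a commitment to a secret not yet known. The holder of $B_1B_2K$ can read the key, which allows the extraction of a dishonest Alice's secret. The attack of Refs.~\cite{Mayers,LoChau} fails because it requires $K$. Ted is therefore trusted to prepare the table correctly and to keep $K$ from both parties.

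Theorem~\ref{thm:scheme} covers an Alice who leaves $E$ unmeasured and entangles it with her message. One might expect interference between right and wrong keys to give a distinguishing advantage of order $\sqrt{\eps_r}$. This does not happen, because Bob's test for a key commutes with the projector that checks whether that key is the right one. The real accepted output equals the ideal one plus a positive operator of trace at most $\eps_r$. Hence $\eps_r$ can be read as a failure probability, as in Ref.~\cite{LKKJ}, and also as a composable error.

\subsection{Noise and Feasibility}

With choice (ii), the distributed table occupies $\lceil\log N\rceil+5n$ qubits. Since $y\mapsto yc$ is linear over $\mathbb F_2$, Bob's unitary $U_c$ consists of $O(n^2)$ controlled-$X$ and controlled-$Z$ gates. Ted needs a reversible field multiplication in addition. He need not create $K$: he can start $B_2$ in a computational basis state chosen with $n$ secret fair coins. Restricting $r$ to powers of two costs less than one extra bit. For example, one qubit can be committed with error below $2^{-40}$ using $n=21$. Corollary~\ref{cor} requires more than $20.5$ bits at error $2^{-40}$, while the formula of Ref.~\cite{LKKJ} gives at least $82$.

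The scheme requires quantum memory until \textbf{REVEAL}. Noise on Alice's systems or messages is one of her possible strategies, so it does not increase the binding error. If Ted distributes a table within trace distance $\nu$ of the intended one, each of the three errors increases by at most $\nu$.

\subsection{Shared Randomness Cost}

To establish a quantum advantage, the QOTT must be compared with all classical tables. A table is \textit{classical} if it consists of random variables $X$ and $Y$, held by Alice and Bob. The protocol that consumes it may still be quantum and interactive.

\begin{theorem}\label{thm:classical}
(i) Under the assumptions of Theorem~\ref{thm:lower}, a classical table of an $(\eta,\delta,\eps)$-secure scheme satisfies
\[
H(X|Y)+H(Y|X)\ge L,\qquad I(X:Y)\ge2\log\frac1{\kappa'},
\]
where $\kappa':=\sqrt{\eps+1/N}+\sqrt\eta+2\sqrt\delta$. Hence its SRC is at least $L+2\log(1/\kappa')$.
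(ii) For every prime power $q$ and integer $k$ with $q^k\ge N$, there is a $(0,0,k/q)$-secure scheme with a classical table of SRC $\log N+2\log q$.
\end{theorem}

Winkler and Wullschleger \cite{WW} used similar quantities to bound the cost of oblivious transfer. Morimae, Nehoran and Yamakawa \cite{MNY} showed that classical correlations which are too strong or too weak cannot support commitment, and part (i) is a quantitative counterpart. Part (ii) is Rivest's construction with the usual polynomial hash \cite{denBoer}, included as a benchmark.

For string commitment with $\eta=\delta=0$ and $\eps=1/N$, part (i) gives an SRC of at least $3\log N-1-o(1)$. Rivest's table costs $3\log N$, so it is optimal to within $1+o(1)$ bits without the two conditions of Ref.~\cite{LKKJ}. Our QOTT performs the same task for $\log N$ bits.

For qubit-commitment with $\eta=\delta=0$ and $\eps=1/d$, part (i) gives $4\log d-o(1)$. Part (ii), with $k=2$ and $q$ a power of two in $[2d,4d)$, gives at most $4\log d+4$. Thus a classical table already matches the QOTT of Ref.~\cite{LKKJ} up to an additive constant. The table \eqref{eq:table} is cheaper than the best classical table by an asymptotic factor of $8/3$ (see Table~\ref{tab}). With the conjectured budget of $3\log d$ bits, its error is below $d^{-4}$.

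\begin{table}[ht]
\centering
\begin{tabular}{ll}
\hline
Table & SRC\\
\hline
Two of Rivest's tables, the benchmark of Ref.~\cite{LKKJ} & $6\log d$\\
QOTT of Ref.~\cite{LKKJ} & $4\log d+o(1)$\\
Best classical table (Theorem~\ref{thm:classical}) & $4\log d+O(1)$\\
Conjecture of Ref.~\cite{LKKJ} & $3\log d$\\
Best quantum table (Corollary~\ref{cor}) & $\frac32\log d+o(1)$\\
\hline
\end{tabular}
\caption{Cost of committing to a $d$-dimensional state with error about $1/d$.}
\label{tab}
\end{table}

The factor $1-O(\eps)$ in Theorem~\ref{thm:lower} cannot be removed. With probability $\eps/2$, Ted may hand both parties a flag telling Alice to send her secret only in \textbf{REVEAL}. Otherwise he distributes our table with error $\eps/2$. This scheme is $(0,0,\eps)$-secure and costs at most $1+(1-\eps/2)\log\lceil\sqrt{2N/\eps}\,\rceil$.

We have not determined the exact coefficient of $\log N$ at constant $\eps$, or the optimal cost of classical tables when $\eps\ll1/N$. The SRC also does not charge for entanglement, and we do not know the smallest dimension of a table that attains Eq.~\eqref{eq:main}.

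\appendix
\section{PROOF OF THE RESULTS}

We write $T(\rho,\sigma):=\frac12\|\rho-\sigma\|_1$ and $F(\rho,\sigma):=\|\sqrt\rho\sqrt\sigma\|_1$, and denote the relative entropy by $D(\rho\|\sigma)$. Besides textbook entropy inequalities, we use the following facts.

\begin{itemize}
\item[(F1)] For pure states $\ket\phi_{PQ}$ and $\ket\chi_{P'Q}$ with $\dim P'\ge\dim P$, there is an isometry $V:P\to P'$ with $\bra\chi V\ket\phi=F(\phi_Q,\chi_Q)$ \cite{Uhlmann}. Since $F\ge1-T$ \cite{FvdG}, it satisfies $\|V\ket\phi-\ket\chi\|\le\sqrt{2T(\phi_Q,\chi_Q)}$. We enlarge $P'$ whenever necessary.
\item[(F2)] $F(\rho,\sigma)\ge2^{-D(\rho\|\sigma)/2}$, because the sandwiched R\'enyi divergence is nondecreasing in its order \cite{MDSFT}.
\item[(F3)] For $0\le\Lambda\le\id$, we have $F(\rho,\sigma)\le\sqrt{\Tr\Lambda\rho}+\sqrt{1-\Tr\Lambda\sigma}$. This follows from the monotonicity of $F$ under the measurement $\{\Lambda,\id-\Lambda\}$.
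\item[(F4)] If $\rho_{CB}$ and $\sigma_{CB}$ are classical on $C$ and $T(\rho,\sigma)\le\delta\le1$, then $|S(C|B)_\rho-S(C|B)_\sigma|\le\delta\log\dim C+g(\delta)$ \cite[Lemma 2]{Winter}.
\end{itemize}

\begin{appth}
If $\eps>0$ and $\gamma=6\eps+2\eta\le\frac12$, the table of every $(\eta,\delta,\eps)$-secure scheme satisfies $S(\tau)\ge L/2$, with $L$ given by Eq.~\eqref{eq:L}.
\end{appth}

We first reduce the problem to strings by superdense coding, as in Refs.~\cite{WTHR,LKKJ}.

\begin{lemma}\label{lem:dense}
An $(\eta,\delta,\eps)$-secure qubit-commitment scheme gives an $(\eta,\delta,\eps)$-secure string commitment scheme with $N=d^2$ and the same table.
\end{lemma}

\begin{proof}
To commit to $m$, Alice applies $P_m$ to the half $M$ of a maximally entangled state on $MM'$. She commits to $M$ and sends $M'$ to Bob. After a successful opening, Bob measures $MM'$ in the Bell basis. These additional steps can be absorbed into the environment. It therefore suffices to simulate them perfectly when the qubit-commitment is ideal.

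Correctness is clear. If Alice is corrupted, the simulator measures $MM'$ in the Bell basis as soon as it has both systems, and submits the outcome. Nothing acts on these systems before Bob's measurement, so measuring early changes nothing. If Bob is corrupted, the simulator sends him $M'$ from a fresh maximally entangled state. It applies $P_m$ to $M$ when it learns $m$, and then delivers $M$.
\end{proof}

Now fix a string commitment scheme. Purify its table by $K$. Replace the \textbf{COMMIT} operations of both parties by isometries, with each party keeping its own ancillas. If Alice's input is $m$, the state after \textbf{COMMIT} is a pure state $\ket{\psi^m}_{ABK}$. Here $A$ and $B$ comprise everything on Alice's and Bob's side. The marginal $\psi^m_K=\tau_K$ has entropy $S(\tau)$. Definition~\ref{def} has three consequences.

First, an environment can run the purified Bob and stop after \textbf{COMMIT}. In the ideal world, its state $\beta_B$ does not depend on $m$. Hence
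\begin{equation}\label{eq:hide}
T(\psi^m_B,\beta_B)\le\delta\quad\text{for all }m.
\end{equation}
Second, let $0\le\Lambda_m\le\id$ be the operator on $AB$ that gives the probability that Bob outputs $m$ when both parties follow \textbf{REVEAL}. Correctness gives
\begin{equation}\label{eq:correct}
\Tr\Lambda_m\psi^m_{AB}\ge1-\eta .
\end{equation}
Third, let $e(m'|m)$ be the probability that the simulator submits $m'$ when the environment runs the purified Alice with input $m$. If this Alice opens honestly, Bob outputs $m$ in the ideal world with probability at least $1-\eta-\eps$. He can do so only if $m$ was submitted, so
\begin{equation}\label{eq:extract}
e(m|m)\ge1-\eta-\eps .
\end{equation}
It follows that $\sum_t\sum_{m\ne t}e(t|m)\le N(\eps+\eta)$. We can therefore fix a target $t$ such that
\begin{equation}\label{eq:target}
\frac1{N-1}\sum_{m\ne t}e(t|m)\le\frac{\eps+\eta}{N-1}.
\end{equation}

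Let Alice commit to the uniform superposition of all $m\ne t$, keeping a copy of $m$ in an $(N-1)$-dimensional register $C$. Define
\[
\ket\Psi_{CABK}:=\frac1{\sqrt{N-1}}\sum_{m\ne t}\ket m_C\ket{\psi^m},\qquad
\sigma_{CBK}:=\frac1{N-1}\sum_{m\ne t}\dyad m_C\otimes\psi^m_{BK}.
\]
The first is the resulting state, and $\sigma_{BK}=\Psi_{BK}$. Entropies of the systems $C$, $B$ and $K$ below refer to $\sigma$.

\begin{lemma}\label{lem:info}
$I(C:K|B)\ge(1-\gamma-\delta)\log(N-1)-h(\gamma)-g(\delta)$.
\end{lemma}

\begin{proof}
Run the same Alice in the ideal world. Let $\ket{\Psi'}_{CAZ}$ be the state after \textbf{COMMIT}, where $Z$ contains the purified simulator and the ideal commitment. The environment may stop here and measure $CA$, so $T(\Psi_{CA},\Psi'_{CA})\le\eps$. By (F1), there is an isometry $V_0:BK\to Z$ with $\|V_0\ket\Psi-\ket{\Psi'}\|\le\sqrt{2\eps}$.

Let $\Gamma$ project onto the event that the submitted value differs from the value of $C$. Since $C$ is untouched during \textbf{COMMIT}, Eq.~\eqref{eq:extract} gives $\|\Gamma\ket{\Psi'}\|^2\le\eps+\eta$. Therefore
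\[
\|\Gamma V_0\ket\Psi\|^2\le\big(\sqrt{\eps+\eta}+\sqrt{2\eps}\big)^2\le6\eps+2\eta=\gamma .
\]
Applying $V_0$ and reading the submitted value is thus a measurement of $BK$ that guesses $C$ with error at most $\gamma\le\frac12$. Data processing and Fano's inequality give
\[
S(C|BK)\le\gamma\log(N-1)+h(\gamma).
\]
By Eq.~\eqref{eq:hide}, $\sigma_{CB}$ is within trace distance $\delta$ of $\sigma_C\otimes\beta_B$. So (F4) gives
\[
S(C|B)\ge(1-\delta)\log(N-1)-g(\delta).
\]
The claim follows from $I(C:K|B)=S(C|B)-S(C|BK)$.
\end{proof}

The next lemma is the attack. We state it in a form that also applies to classical tables.

\begin{lemma}\label{lem:attack}
Let $\mathcal N$ be a channel on $K$ and $\mathcal R$ a channel from $B$ to $BK$ such that $\mathcal N(\psi^m_{BK})=\mathcal R(\psi^m_B)$ for all $m$. Then
\[
D\big(\sigma_{BK}\,\|\,\mathcal R(\sigma_B)\big)\ge2\log(1/\kappa).
\]
\end{lemma}

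\begin{proof}
Denote the left-hand side by $D_0$. Apply a Stinespring isometry $K\to KA_0$ of $\mathcal N$ to $\ket{\psi^t}$, and call the result $\ket\chi_{AA_0BK}$. Then $\chi_{AB}=\psi^t_{AB}$ and $\chi_{BK}=\mathcal R(\psi^t_B)$. By Eq.~\eqref{eq:hide},
\[
T\big(\mathcal R(\sigma_B),\mathcal R(\psi^t_B)\big)\le T(\sigma_B,\psi^t_B)\le2\delta .
\]
By (F1), $\mathcal R(\sigma_B)$ has a purification $\ket{\chi'}_{AA_0BK}$ with $\|\ket{\chi'}-\ket\chi\|\le2\sqrt\delta$. By (F1) and (F2), there is an isometry $V:CA\to AA_0$ with $\bra{\chi'}V\ket\Psi\ge2^{-D_0/2}$. Hence
\[
|\bra\chi V\ket\Psi|\ge2^{-D_0/2}-2\sqrt\delta .
\]

The isometry $V$ acts only on Alice's systems. Let her apply it after \textbf{COMMIT} and then follow \textbf{REVEAL} with the system $A$. Let $p$ be the probability that Bob outputs $t$. Applying (F3) with $\Lambda_t$ and using Eq.~\eqref{eq:correct}, we get
\[
|\bra\chi V\ket\Psi|\le\sqrt p+\sqrt\eta .
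\]
In the ideal world, Bob outputs $t$ only if $t$ was submitted. The probability of this is the left-hand side of Eq.~\eqref{eq:target}. Thus $p\le\eps+(\eps+\eta)/(N-1)$. Combining the last three inequalities gives $2^{-D_0/2}\le\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By Lemma~\ref{lem:dense}, it suffices to treat strings. Let $\mathcal N$ replace $K$ by $\tau_K$, and let $\mathcal R(\rho)=\rho\otimes\tau_K$. Since $\sigma_K=\tau_K$, Lemma~\ref{lem:attack} says that $I(B:K)\ge2\log(1/\kappa)$. The Araki--Lieb inequality, the chain rule and Lemma~\ref{lem:info} now give
\[
2S(\tau)=2S(K)\ge I(CB:K)=I(B:K)+I(C:K|B)\ge L.\qedhere
\]
\end{proof}

\begin{appth}
The table \eqref{eq:table} has SRC $\log r$, and both versions of the scheme are $(0,0,\eps_r)$-secure with $\eps_r=(N-1)/(r^2-1)$.
\end{appth}

We return to the registers of Eq.~\eqref{eq:table}. Define the projectors
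\[
Q_c:=U_c\,\Theta_{AB_1}U_c^\dag,\qquad
\Pi_c:=U_c\,(\Phi_0)_{B_2K}\,U_c^\dag=\sum_f\dyad f_{B_1}\otimes\big(\Phi_{f(c)}\big)_{B_2K}.
\]
The first describes Bob's acceptance of the key $c$. The second acts only on $B_1B_2K$.

\begin{lemma}\label{lem:proj}
The projectors $\Pi_c$ are mutually orthogonal, and their sum $\Pi$ satisfies $\Pi\ket\tau=\ket\tau$. Moreover, $Q_c$ commutes with $\Pi_c$, and $\|Q_c(\Pi-\Pi_c)\|_\infty^2\le\eps_r$.
\end{lemma}

\begin{proof}
Orthogonality holds because every $f$ is injective. The term of $\ket\tau$ with key $c$ lies in the range of $\Pi_c$, so $\Pi\ket\tau=\ket\tau$. The projectors $\Theta_{AB_1}$ and $(\Phi_0)_{B_2K}$ act on different systems, so their conjugates by $U_c$ commute.

For $c'\ne c$, we have $U_c^\dag\Pi_{c'}U_c=\sum_f\dyad f_{B_1}\otimes\Phi_{f(c')-f(c)}$. Since $\Theta\dyad f_{B_1}\Theta=\Theta/|\mathcal F|$, condition \eqref{eq:family} gives
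\[
\Theta\,U_c^\dag\Pi_{c'}U_c\,\Theta=\Theta\otimes\frac1{r^2-1}\sum_{u\ne0}\Phi_u=\frac{\Theta\otimes(\id-\Phi_0)}{r^2-1}.
\]
Summing over the $N-1$ keys $c'\ne c$ and conjugating by $U_c$, we obtain
\[
Q_c(\Pi-\Pi_c)Q_c=\eps_r\,Q_c(\id-\Pi_c).
\]
As $\Pi-\Pi_c$ is a projector, the norm of the left-hand side equals $\|Q_c(\Pi-\Pi_c)\|_\infty^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scheme}]
Every Bell state has marginal $\id/r$ on $K$, and the vectors $\ket c\ket f\ket f$ are orthonormal. Hence $\tau_K=\id/r$, and the SRC is $\log r$.

\textit{Correctness.} After Alice obtains $c$, the table is in the state $U_c\ket\Theta\ket{\Phi_0}$. Bob's test succeeds with certainty, and his decryption inverts her encryption.

\textit{Security against Bob.} Define $\tilde U_c:=\sum_f\dyad f_A\otimes(W_{f(c)}^{\mathsf T})_K$. Then
\[
U_c\ket\Theta\ket{\Phi_0}=\tilde U_c\ket\Theta\ket{\Phi_0}.
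\]
The environment never holds $E$ or $K$, and it does not hold $A$ before \textbf{REVEAL}. We may therefore move Alice's measurement to the start and postpone $\tilde U_c$. So the real world is equivalent to the following process. Bob receives $B_1B_2$ from $\ket\Theta\ket{\Phi_0}$. The secret is encrypted with an independent uniform key $c$ and sent to him. In \textbf{REVEAL}, $\tilde U_c$ is applied, and he receives $c$ and $A$.

By quantum teleportation, applying a uniformly random $P_c$ to $M$ and recording $c$ is the same operation as the following. One outputs half of a maximally entangled pair, and measures $M$ with the other half in a suitably labelled Bell basis. This holds also when $M$ is entangled with the environment. The measurement acts on systems that the environment does not hold, so it can be postponed to \textbf{REVEAL}. The resulting process uses the secret only in \textbf{REVEAL}, and it is therefore a perfect simulator. For strings, the simulator instead sends a uniform $s\in\mathbb Z_N$ and later sets $c=s-m$.

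\textit{Security against Alice.} Let $\mathcal D_c$ be Bob's decryption channel on $M$. The simulator prepares $\ket\tau$, hands over $EA$, and keeps $B_1B_2K$. When it receives $M$, it measures $\{\Pi_c\}_c$ and obtains a key $\hat c$. The remaining outcome $\id-\Pi$ has probability zero. The simulator applies $\mathcal D_{\hat c}$ and submits the result. In \textbf{REVEAL}, it receives $c$ and $A$. It opens the commitment if $c=\hat c$ and the test $Q_c$ succeeds, and otherwise it aborts.

Bob sends no messages, and the simulator's operations in \textbf{COMMIT} commute with the environment's later operations. Thus all actions of the environment before Bob's final output combine into one isometry on $EA$. Its outputs are $M$, the announced key, the returned system $A$, and a private system $R$. Let $\ket{v_c}$ be the unnormalized state of $MRAB_1B_2K$ obtained by applying this isometry to $\ket\tau$ and selecting the announced key $c$. Since $\Pi$ acts only on $B_1B_2K$,
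\[
\Pi\ket{v_c}=\ket{v_c},\qquad\sum_c\|\ket{v_c}\|^2=1 .
\]

Write $\Tr'$ for the trace over $AB_1B_2K$, and put $v_c=\dyad{v_c}$. When Bob accepts, the unnormalized states of $MR$ in the two worlds are
\[
\rho_{\rm real}=\sum_c\mathcal D_c\big(\Tr'[Q_cv_cQ_c]\big),\qquad
\rho_{\rm ideal}=\sum_c\mathcal D_c\big(\Tr'[Q_c\Pi_cv_c\Pi_cQ_c]\big).
\]
The projector $\Pi_c$ commutes with $Q_c$ and acts only on traced systems. The cross terms between $\Pi_c$ and $\id-\Pi_c$ therefore vanish under $\Tr'$. It follows that
\[
\Delta:=\rho_{\rm real}-\rho_{\rm ideal}=\sum_c\mathcal D_c\big(\Tr'[Q_c(\Pi-\Pi_c)\,v_c\,(\Pi-\Pi_c)Q_c]\big)\ge0 .
\]
By Lemma~\ref{lem:proj},
\[
\Tr\Delta=\sum_c\|Q_c(\Pi-\Pi_c)\ket{v_c}\|^2\le\eps_r .
\]
The marginal on $R$, summed over acceptance and rejection, is the same in both worlds. Hence the unnormalized states on rejection differ by $-\Tr_M\Delta$. The trace distance between the environment's final states is therefore
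\[
\tfrac12\big(\|\Delta\|_1+\|\Tr_M\Delta\|_1\big)=\Tr\Delta\le\eps_r .
\]
An environment that stops before Bob's final output sees no difference.
\end{proof}

\begin{appth}
(i) Under the assumptions of Theorem~\ref{thm:lower}, a classical table satisfies $H(X|Y)+H(Y|X)\ge L$ and $I(X:Y)\ge2\log(1/\kappa')$. (ii) For a prime power $q$ with $q^k\ge N$, a classical table of SRC $\log N+2\log q$ gives a $(0,0,k/q)$-secure scheme.
\end{appth}

\begin{proof}
For part (i), Lemma~\ref{lem:dense} again reduces the problem to strings. We use the notation of the proof of Theorem~\ref{thm:lower}.

\textit{Conditional entropies.} Purify the table as $\sum_{x,y}\sqrt{p(x,y)}\ket x_{T_A}\ket y_{T_B}\ket x_{K_X}\ket y_{K_Y}$, with $K=K_XK_Y$. Measuring a classical share does not change the table. We may therefore assume that each purified party first copies its share into a private register that is never used again. Let $E_y$ project onto the value $y$ of Bob's copy. The states $\psi^m_B$ commute with every $E_y$, and Bob's copy always agrees with $K_Y$.

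Let $\mathcal N$ measure $K_Y$ and, on outcome $y$, replace $K_X$ by a sample from $p(x|y)$. Then $\mathcal N(\psi^m_{BK})=\mathcal R(\psi^m_B)$, where
\[
\mathcal R(\rho):=\sum_{x,y}p(x|y)\,E_y\rho E_y\otimes\dyad{xy}_K .
\]
The diagonal blocks $\bra{xy}\sigma_{BK}\ket{xy}$ have trace $p(x,y)$, and their sum over $x$ is $E_y\sigma_BE_y$. So the support of $\sigma_{BK}$ lies in that of $\mathcal R(\sigma_B)$, and
\[
\Tr[\sigma_{BK}\log\mathcal R(\sigma_B)]=-S(B)-H(X|Y).
\]
Lemma~\ref{lem:attack} then gives
\begin{equation}\label{eq:cl}
2\log\frac1\kappa\le H(X|Y)-S(K|B)=H(X|Y)-S(K|BC)-I(C:K|B).
\end{equation}
Alice's copy of $x$ is traced out in $\sigma$, so $\sigma$ is classical on $K_X$. Hence $S(K_X|BC)\ge0$. Applying the Araki--Lieb inequality for each value of $x$ gives $S(K_Y|BCK_X)\ge-H(Y|X)$. Adding the two yields $S(K|BC)\ge-H(Y|X)$. Substituting this and Lemma~\ref{lem:info} into Eq.~\eqref{eq:cl} proves $H(X|Y)+H(Y|X)\ge L$.

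\textit{Mutual information.} Purify the marginals $\tau_{T_A}$ and $\tau_{T_B}$ separately, by systems $\bar A$ and $\bar B$. Run the purified \textbf{COMMIT} protocol with input $m$ on the product of these purifications, and call the result $\ket{\phi^m}_{A\bar AB\bar B}$.

A corrupted Bob can set his share aside and use a freshly prepared purification of $\tau_{T_B}$ instead. Against an honest Alice, he then holds $\phi^m_{B\bar B}$. As in Eq.~\eqref{eq:hide}, these states are all within $\delta$ of one state, so $T(\phi^0_{B\bar B},\phi^m_{B\bar B})\le2\delta$. By (F1), there are unitaries $V_m$ on $A\bar A$ with $\|V_m\ket{\phi^0}-\ket{\phi^m}\|\le2\sqrt\delta$.

The states $\psi^m_{AB}$ and $\phi^m_{AB}$ are the images of $\tau$ and $\tau_{T_A}\otimes\tau_{T_B}$ under the same isometry. By (F2), (F3) and Eq.~\eqref{eq:correct},
\[
2^{-I(X:Y)/2}\le F(\phi^m_{AB},\psi^m_{AB})\le\|\Lambda_m^{1/2}\ket{\phi^m}\|+\sqrt\eta .
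\]
Now let a corrupted Alice set her share aside, use a fresh purification of $\tau_{T_A}$, and commit to $0$. She later applies $V_m$ and follows \textbf{REVEAL}. An honest Bob outputs $m$ with probability $p_m=\|\Lambda_m^{1/2}V_m\ket{\phi^0}\|^2$. Therefore, for every $m$,
\[
2^{-I(X:Y)/2}\le\sqrt{p_m}+2\sqrt\delta+\sqrt\eta .
\]
Her behaviour in \textbf{COMMIT} does not depend on $m$. Some value $m$ is thus submitted by the simulator with probability at most $1/N$, and for that value $p_m\le\eps+1/N$. This proves $2^{-I(X:Y)/2}\le\kappa'$. The bound on the SRC follows from $H(XY)=H(X|Y)+H(Y|X)+I(X:Y)$.

\textit{Construction.} For part (ii), identify the $N$ keys with distinct vectors $c\in\mathbb F_q^k$. Ted chooses a key $c$ and elements $b,y\in\mathbb F_q$ uniformly and independently. He gives Alice $(c,b)$ and Bob $(y,w)$, where $w=b+\sum_{i=1}^kc_iy^i$. The SRC is $\log N+2\log q$. Alice encrypts her secret with $c$ and later announces $(c,b)$. Bob decrypts if the equation for $w$ holds, so correctness is perfect.

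The pair $(y,w)$ is uniform and independent of $c$. For a corrupted Bob, the simulator samples this pair, fixes $c$ during \textbf{REVEAL} as in the proof of Theorem~\ref{thm:scheme}, and solves for $b$. This simulation is perfect.

For a corrupted Alice, the simulator samples the table and submits her message decrypted with $c$. It opens only if she announces $(c,b)$. The two worlds differ only if she announces a pair $(c',b')$ with $c'\ne c$ that passes Bob's test. In that case $y$ is a root of a nonzero polynomial of degree at most $k$. Since $y$ is independent of her view, this has probability at most $k/q$.
\end{proof}

\end{document}
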